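\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Graph}{\mathcal{G}}
\newcommand{\mV}{\mathsf{V}}
\newcommand{\mVD}{\mathsf{V}_{\mathrm{D}}}
\newcommand{\mv}{\mathsf{v}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\ud}{\,\mathrm{d}}

\title[The Kohler-Jobin Inequality without rearrangement]
{The Kohler-Jobin Inequality for compact quantum graphs without rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

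\begin{document}

\begin{abstract}
We give a short proof of the sharp lower bounds, due to Mugnolo and Plümer, on the ground-state energy of a compact metric graph in terms of its torsional rigidity. It covers both general and doubly connected graphs and identifies all cases of equality. We write the ground state as $\cos\theta$, test the torsion problem with a quadratic polynomial in $\theta$, and apply $1+t^2\ge 2t$ along one or two paths. No rearrangement, coarea formula or earlier isoperimetric inequality is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to give an elementary proof of the Kohler-Jobin Inequality for metric graphs. Let $\Graph$ be a compact metric graph with Dirichlet conditions on a non-empty set $\mVD$ of vertices and natural conditions on the others. Its \emph{torsional rigidity} $T(\Graph)$ is the integral of the solution $v$ of $-\Delta v=1$, and its \emph{ground-state energy} $\lambda_1(\Graph)$ is the lowest eigenvalue of $-\Delta$.

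For planar domains, Pólya and Szeg\H{o}~\cite{PolSze51} conjectured that the disk has the least ground-state energy when the torsional rigidity is prescribed. Kohler-Jobin~\cite{Koh78} confirmed this by a new kind of rearrangement, which Brasco~\cite{Bra14} later extended to rough domains and nonlinear operators. The result for metric graphs is due to Mugnolo and Plümer~\cite[Theorem~5.8]{MugPlu23}. It reads
\begin{equation}\label{eq:intro}
\lambda_1(\Graph)\,T(\Graph)^{\frac23}\ge \left(\frac{\pi}{\sqrt[3]{24}}\right)^2,
\end{equation}
and $24$ can be replaced by $12$ if $\Graph$ is doubly connected. The optimizers are intervals with one Dirichlet endpoint and caterpillar graphs, respectively.

The proof in~\cite{MugPlu23} follows Kohler-Jobin and Brasco. It first establishes the Saint-Venant inequality by symmetrization. It then computes a modified torsional rigidity of every superlevel set of the ground state by the coarea formula, and uses these data to build a rearranged function on an interval. Özcan~\cite{Ozc26} has recently carried out the same program for the $p$-Laplacian on metric graphs. For domains, Kohler-Jobin's rearrangement also underlies the quantitative inequality in~\cite{Ama26}. A different proof for domains, by Chiacchio, Ferone, Mercaldo and Wang~\cite{ChiFerMer26}, combines standard rearrangements, a mass comparison principle and a limiting procedure, and does not address equality.

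Our argument does not look at level sets at all. Normalize so that $\lambda_1(\Graph)=1$ and the ground state $\psi\ge0$ has maximum $1$, and put
\[
a:=\frac{\pi}{2},\qquad \theta:=\arccos\psi,\qquad u:=\frac{a^2-\theta^2}{2}.
\]
Everything rests on the pointwise identity
\begin{equation}\label{eq:key}
\bigl(2u-|u'|^2\bigr)+a^2\bigl(|\psi'|^2-\psi^2\bigr)
=\bigl(a^2\sin^2\theta-\theta^2\bigr)\bigl(1+|\theta'|^2\bigr).
\end{equation}
The integral of the left-hand side is at most $T(\Graph)$. The right-hand side is non-negative, and its integral along any path from a maximum point of $\psi$ to $\mVD$ is at least $\frac{\pi^3}{24}$. There is always one such path, and in a doubly connected graph there are two with no common edge.

Several ingredients are borrowed. Testing the torsion problem with functions of the ground state is Kohler-Jobin's idea: her modified torsional rigidity optimizes over all of them, whereas we use a single explicit one, given by the same formula on every graph. Writing an eigenfunction as a trigonometric function of an angle is familiar from the work of Zhong and Yang~\cite{ZhoYan84}, and Payne~\cite{Pay81} compared the ground state and the torsion function of a convex domain through their one-dimensional profiles. The estimate along paths is the device of Modica--Mortola~\cite{ModMor77} and Bogomolny~\cite{Bog76}. Double connectivity was exploited for eigenvalue bounds, within symmetrization arguments, in~\cite{BanLev17,BerKenKur17}. What is new, to our knowledge, is~\eqref{eq:key} and the observation that it suffices.

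The note is organized as follows. Section~\ref{sec:basic} fixes the notation and describes the optimizers. Section~\ref{sec:paths} contains the estimate along paths (Lemma~\ref{lem:paths}). In Section~\ref{sec:estimates} we prove the main result (Theorem~\ref{thm:kj}), and then observe that the same lemma also yields the Saint-Venant inequality (Proposition~\ref{prop:sv}).

\section{Preliminaries and notation}\label{sec:basic}

We refer to~\cite{BerKuc13} for the basic theory of quantum graphs. All functions are real-valued, and the following is in force throughout.

\begin{assumption}\label{ass:graph}
The metric graph $\Graph$ is connected and has finitely many edges, each of finite length; loops and parallel edges are allowed. The Dirichlet set $\mVD$ is a non-empty subset of the vertex set $\mV$.
\end{assumption}

Let $H^1_0(\Graph)$ be the space of continuous functions on $\Graph$ that are of class $H^1$ on each edge and vanish on $\mVD$. This space does not change if we insert vertices of degree two or glue Dirichlet vertices, and optimizers are described up to these operations. We call $\Graph$ \emph{doubly connected} if, once $\mVD$ has been glued to a single vertex, it cannot be disconnected by deleting one edge.

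\begin{definition}
The \emph{torsion function} is the unique $v\in H^1_0(\Graph)$ with
\begin{equation}\label{eq:weak}
\int_\Graph v'u'\ud x=\int_\Graph u\ud x\qquad\text{for all }u\in H^1_0(\Graph).
\end{equation}
The \emph{torsional rigidity} and the \emph{ground-state energy} are
\[
T(\Graph):=\int_\Graph v\ud x,\qquad
\lambda_1(\Graph):=\min_{0\ne f\in H^1_0(\Graph)}\frac{\|f'\|^2_{L^2}}{\|f\|^2_{L^2}}>0.
\]
\end{definition}

Condition~\eqref{eq:weak} says that $-v''=1$ on each edge and that $v$ satisfies the Kirchhoff condition: its outgoing derivatives sum to zero at each vertex outside $\mVD$. Expanding the square and using~\eqref{eq:weak}, both for $u$ and for $v$ itself, we get
\begin{equation}\label{eq:var}
T(\Graph)-\int_\Graph\bigl(2u-|u'|^2\bigr)\ud x=\int_\Graph|u'-v'|^2\ud x\ge0
\qquad\text{for all }u\in H^1_0(\Graph),
\end{equation}
and this quantity vanishes only for $u=v$.

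Since $f$ and $|f|$ have the same Rayleigh quotient, $\lambda_1(\Graph)$ is attained at some $\psi\ge0$, which we call a \emph{ground state}. It solves $-\psi''=\lambda_1(\Graph)\psi$ on each edge. Multiplying all lengths by $c>0$ multiplies $\lambda_1$ by $c^{-2}$ and $T$ by $c^3$, so $\lambda_1T^{2/3}$ is scale invariant.

\begin{example}\label{exa:opt}
For $\ell>0$ we define two classes of graphs.

(1) The class $\Cat_1(\ell)$ consists of the path graph $[0,\ell]$ with a Neumann condition at $0$ and a Dirichlet condition at $\ell$.

(2) A graph in $\Cat_2(\ell)$ is made of two copies of $[0,\ell]$, each with a Dirichlet condition at $\ell$. The point $s$ of the first copy is glued to the point $s$ of the second for finitely many values of $s$, including $s=0$. These are the \emph{caterpillar graphs}, that is, chains of pairs of equally long parallel edges with a Dirichlet condition at one end; see Figure~\ref{fig:cat}. The simplest one is an interval with two Dirichlet endpoints.

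On $\Graph\in\Cat_n(\ell)$ the coordinate $s$ is a well-defined function. Any smooth function of $s$ with zero derivative at $s=0$ satisfies the Kirchhoff conditions. Hence $\frac12(\ell^2-s^2)$ is the torsion function. Likewise $\cos\frac{\pi s}{2\ell}$ is an eigenfunction, and it is a ground state because it is positive outside $\mVD$. Thus
\begin{equation}\label{eq:values}
T(\Graph)=\frac{n\ell^3}{3},\qquad \lambda_1(\Graph)=\frac{\pi^2}{4\ell^2},\qquad
\lambda_1(\Graph)\,T(\Graph)^{\frac23}=\left(\frac{n\pi^3}{24}\right)^{\frac23}.
\end{equation}
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick] (0,0) to[bend left=50] (2,0);
\draw[thick] (0,0) to[bend right=50] (2,0);
\draw[thick] (2,0) to[bend left=50] (3.2,0);
\draw[thick] (2,0) to[bend right=50] (3.2,0);
\draw[thick] (3.2,0) to[bend left=45] (5.8,0);
\draw[thick] (3.2,0) to[bend right=45] (5.8,0);
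\draw[thick] (7,0.5) -- (5.8,0) -- (7,-0.5);
\foreach \x in {0,2,3.2,5.8} {\draw[fill] (\x,0) circle (2pt);}
\draw[fill=white] (7,0.5) circle (2pt);
\draw[fill=white] (7,-0.5) circle (2pt);
\node[left] at (-0.1,0) {$s=0$};
\node[right] at (7.1,0) {$s=\ell$};
\end{tikzpicture}
\caption{A graph in $\Cat_2(\ell)$, with $\mVD$ drawn in white.}\label{fig:cat}
\end{figure}

\section{An estimate along paths}\label{sec:paths}

From now on we treat two cases at once: either $n=1$ and $\Graph$ is arbitrary, or $n=2$ and $\Graph$ is doubly connected. In both cases, every vertex outside $\mVD$ is joined to $\mVD$ by $n$ edge-disjoint simple paths. For $n=1$ this is connectedness. For $n=2$ we glue $\mVD$ and apply Menger's Theorem~\cite[Theorem~III.5]{Bol98}: two distinct vertices of a finite graph that cannot be separated by deleting one edge are joined by two edge-disjoint paths.

\begin{lemma}\label{lem:paths}
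Let $a>0$ and let $w:[0,a]\to[0,\infty)$ be continuous. Let $\theta:\Graph\to[0,a]$ be continuous, and of class $C^1$ outside a finite set, with $\min\theta=0$ and $\theta=a$ on $\mVD$. Then
\[
\int_\Graph w(\theta)\bigl(1+|\theta'|^2\bigr)\ud x\ge 2n\int_0^a w(t)\ud t.
\]
If equality holds and $w(\theta)>0$ almost everywhere, then $\Graph\in\Cat_n(a)$.
\end{lemma}

\begin{proof}
We may assume that the left-hand side is finite. After inserting vertices, $\theta$ is $C^1$ in the interior of each edge and vanishes at a vertex $\mv_0$. Take $n$ edge-disjoint simple paths $\gamma_j:[0,\ell_j]\to\Graph$ from $\mv_0$ to $\mVD$, parametrized by arc length. Then $\theta_j:=\theta\circ\gamma_j$ satisfies $\theta_j(0)=0$ and $\theta_j(\ell_j)=a$, so
\begin{align*}
\int_\Graph w(\theta)\bigl(1+|\theta'|^2\bigr)\ud x
&\ge\sum_{j=1}^n\int_0^{\ell_j}w(\theta_j)\bigl(1+|\theta_j'|^2\bigr)\ud s\\
&\ge\sum_{j=1}^n\int_0^{\ell_j}2w(\theta_j)\,\theta_j'\ud s
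=2n\int_0^a w(t)\ud t.
\end{align*}

Suppose that equality holds and $w(\theta)>0$ almost everywhere. Equality in the first step means that the paths cover $\Graph$. Equality in the second means that $\theta_j'=1$, so $\theta(\gamma_j(s))=s$ and $\ell_j=a$. In particular, the terminal points of the paths are the only Dirichlet vertices. If $n=2$, the paths start together and meet only at vertices, and $\gamma_1(s)=\gamma_2(t)$ implies $s=t$ upon applying $\theta$. Hence $\Graph\in\Cat_n(a)$.
\end{proof}

\section{Spectral and torsional estimates}\label{sec:estimates}

\subsection{Lower estimates: Kohler-Jobin Inequality}

We can now prove~\cite[Theorem~5.8]{MugPlu23} in full.

\begin{theorem}\label{thm:kj}
Under Assumption~\ref{ass:graph},
\[
\lambda_1(\Graph)\,T(\Graph)^{\frac23}\ge\left(\frac{\pi}{\sqrt[3]{24}}\right)^2,
\]
and equality holds precisely for path graphs with one Dirichlet and one Neumann endpoint. If $\Graph$ is doubly connected, then
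\[
\lambda_1(\Graph)\,T(\Graph)^{\frac23}\ge\left(\frac{\pi}{\sqrt[3]{12}}\right)^2,
\]
and equality holds precisely for caterpillar graphs.
\end{theorem}

\begin{proof}
By~\eqref{eq:values}, the graphs named in the statement give equality. By scaling we may assume that $\lambda_1(\Graph)=1$. With $a:=\frac\pi2$, it remains to show that $T(\Graph)\ge\frac{n\pi^3}{24}=\frac{na^3}{3}$, and that equality implies $\Graph\in\Cat_n(a)$.

The sine is strictly concave on $[0,a]$, so $a\sin t\ge t$ there, with equality only at the endpoints. Therefore
\[
w(t):=a^2\sin^2t-t^2
\]
is non-negative on $[0,a]$ and positive on $(0,a)$. Its integral over $[0,a]$ is $\frac{a^3}{2}-\frac{a^3}{3}=\frac{a^3}{6}$.

Let $\psi\ge0$ be a ground state with $\max\psi=1$, and set
\[
\theta:=\arccos\psi,\qquad u:=\frac{a^2-\theta^2}{2}.
\]
Since $-\psi''=\psi$ on each edge, $\psi$ takes the value $1$ at only finitely many points. Thus $\theta$ satisfies the hypotheses of Lemma~\ref{lem:paths}. The function $u$ is continuous and vanishes on $\mVD$. Outside a finite set it is $C^1$, with
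\[
|u'|=\theta\,|\theta'|\le a\sin\theta\,|\theta'|=a|\psi'|,
\]
so $u\in H^1_0(\Graph)$. Outside the same set we have
\begin{align*}
2u-|u'|^2&=a^2-\theta^2\bigl(1+|\theta'|^2\bigr),\\
|\psi'|^2-\psi^2&=\sin^2\theta\,\bigl(1+|\theta'|^2\bigr)-1.
\end{align*}
Adding $a^2$ times the second line to the first gives~\eqref{eq:key}. The second line has integral zero because $\lambda_1(\Graph)=1$. Hence~\eqref{eq:var} and Lemma~\ref{lem:paths} yield
\begin{equation}\label{eq:chain}
T(\Graph)\ge\int_\Graph\bigl(2u-|u'|^2\bigr)\ud x
=\int_\Graph w(\theta)\bigl(1+|\theta'|^2\bigr)\ud x
\ge 2n\cdot\frac{a^3}{6}=\frac{na^3}{3}.
\end{equation}

If $T(\Graph)=\frac{na^3}{3}$, both inequalities in~\eqref{eq:chain} are equalities. The first gives $u=v$, so $-u''=1$ on each edge. Then $u$, and with it $\theta$, takes each value only finitely often. In particular $0<\theta<a$, and so $w(\theta)>0$, almost everywhere. The second equality now gives $\Graph\in\Cat_n(a)$ by Lemma~\ref{lem:paths}.
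\end{proof}

\begin{remark}
Both choices in the proof are suggested by Example~\ref{exa:opt}. On an optimizer with $\lambda_1=1$ we have $\psi=\cos s$ and $v=\frac12(a^2-s^2)$, and $u$ is obtained by keeping this relation on an arbitrary graph. The multiplier $a^2$ in~\eqref{eq:key} is the one that cancels the constant terms. What is left is a multiple of $1+|\theta'|^2$, and our estimate of this factor is exact when $\theta$ is the arc length.
\end{remark}

\subsection{Upper estimates: Saint-Venant Inequality}

In~\cite{MugPlu23}, the proof of Theorem~\ref{thm:kj} depends on the following bound in terms of the total length $|\Graph|$, see~\cite[Theorem~4.6]{MugPlu23}. We have not needed it, but it too follows from Lemma~\ref{lem:paths}.

\begin{proposition}\label{prop:sv}
With $n$ as in Section~\ref{sec:paths}, we have $T(\Graph)\le\frac{|\Graph|^3}{3n^2}$. Equality holds if and only if $\Graph\in\Cat_n(\ell)$ for some $\ell>0$.
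\end{proposition}

\begin{proof}
Taking $u=|v|$ in~\eqref{eq:var} shows that $v\ge0$. Put $a:=\sqrt{2\max v}$ and $\theta:=\sqrt{a^2-2v}$. Since $v$ takes each value only finitely often, $\theta$ is positive and $C^1$ outside a finite set. Lemma~\ref{lem:paths} with $w(t)=t^2$ gives
\begin{align*}
T(\Graph)=\int_\Graph\bigl(2v-|v'|^2\bigr)\ud x
&=a^2|\Graph|-\int_\Graph\theta^2\bigl(1+|\theta'|^2\bigr)\ud x\\
&\le a^2|\Graph|-\frac{2n}{3}a^3\le\frac{|\Graph|^3}{3n^2},
\end{align*}
where the last step is maximization over $a>0$. Equality forces $\Graph\in\Cat_n(a)$ by the same lemma. The converse follows from~\eqref{eq:values}, as $|\Graph|=n\ell$ for $\Graph\in\Cat_n(\ell)$.
\end{proof}

\end{document}
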